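\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\ssw}{{\bf sw}}
\newcommand{\et}{{\mathcal T}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\cale}{{\mathcal E}}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}

\begin{document}

\title[Seiberg-Witten invariants and the genus of hypersurfaces]
{The Seiberg-Witten invariants do not determine the geometric genus of a hypersurface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In \cite{SWI} N\'emethi and Nicolaescu proposed a formula for the geometric genus $p_g$ of a $\Q$-Gorenstein surface singularity whose link $M$ is a rational homology sphere. Its ingredients are the Seiberg-Witten invariant of the canonical $spin^c$-structure and the number $K^2+s$ of a resolution. It generalizes the Casson invariant conjecture of Neumann and Wahl \cite{NW}, and N\'emethi extended it to all $spin^c$-structures in \cite{Line}. The formula holds for splice quotients \cite{NO} and for Newton nondegenerate hypersurfaces \cite{Sig}.

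Luengo, Melle and N\'emethi \cite{LMN} showed that it fails for some superisolated hypersurfaces. However, for those germs $p_g=d(d-1)(d-2)/6$ with $d=|H_1(M,\Z)|$, so $p_g$ is still a function of very simple invariants of the link. The same article contains Gorenstein germs with equal links and different genera, but they are not pairs of hypersurfaces. It therefore remained possible that for hypersurfaces some corrected expression in the same ingredients computes $p_g$.

We prove that no such expression exists. We construct pairs of isolated hypersurface singularities in $\C^3$ whose links have first homology $\Z_2$ and share
\begin{itemize}
\item the Seiberg-Witten invariant of every $spin^c$-structure,
\item the Reidemeister-Turaev torsion and the Casson-Walker invariant,
\item the Ozsv\'ath-Szab\'o $d$-invariant of every $spin^c$-structure,
\item the number $K^2+s$,
\end{itemize}
and whose geometric genera differ by an arbitrarily large amount (Theorem \ref{main}). If one fixes only the ingredients of the formula of \cite{SWI}, together with the first homology, the $d$-invariants and the multiplicity, then $p_g$ can take arbitrarily many values (Theorem \ref{many}).

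The two links in a pair are not homeomorphic. We do not settle the stronger question whether a rational homology sphere link itself determines $p_g$ among complex hypersurfaces (cf. \cite{NS}). In positive characteristic we answer the corresponding question about resolution graphs in the negative (Theorem \ref{charp}).

The examples are deformations of cones over rational cuspidal curves. In each pair one curve is a double cover of a line, and the other is a double cover of the cuspidal cubic. The cone determines the error of the conjectured formula. The orders to which the cusps are smoothed do not affect this error, but they change the invariants of the link, and we choose them so that these invariants agree. Section 3 contains the topological computations and section 4 the analytic ones. They are combined in section 5. The last section treats positive characteristic.

\section{Preliminaries}

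\subsection{}\label{2.1}
Let $(X,0)$ be a complex normal surface singularity whose link $M$ is a rational homology sphere. We use the conventions of \cite{Line}. Fix a good resolution with exceptional curves $E_v$. Let $s$ be their number, $L$ the lattice which they span, and $L'$ the dual lattice with dual basis $D_v$. Then $H=H_1(M,\Z)=L'/L$, and we write $[D_v]$ for the class of $D_v$.

The $spin^c$-structures of $M$ are the classes $[k]$ of characteristic elements $k\in L'$ modulo $2L$. The canonical one is $[K]$, where $K$ is the canonical class. Let $\et_{M,[k]}\in\Q[H]$ be the sign refined Reidemeister-Turaev torsion, and let $\lambda(M)$ be the Casson-Walker invariant in the normalization of \cite{Lescop}. Set
$$\ssw_{M,[k]}=-\et_{M,[k]}(1)+\frac{\lambda(M)}{|H|},\qquad
\cale(M)=-\ssw_{M,[K]}-\frac{K^2+s}{8},$$
where $\et(1)$ is the coefficient of the neutral element. The formula conjectured in \cite{SWI} is $p_g=\cale(M)$.

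\subsection{Definition.}\label{data}
The {\em Seiberg-Witten data} $\cald(M)$ consist of the group $H$ with its linking form, the $H$-torsor $Spin^c(M)$ with its base point $[K]$, the functions $[k]\mapsto \et_{M,[k]}$ and $[k]\mapsto d(M,[k])$, and the numbers $\lambda(M)$ and $K^2+s$.

These data determine every $\ssw_{M,[k]}$. By \cite{Nic,Rus} they also determine the gauge theoretical and the Heegaard Floer versions of the Seiberg-Witten invariant considered in \cite{Line}.

\subsection{}\label{facts}
We will use four known results.

(a) (\cite[\S 5]{SWI}) The Fourier transform of $\et_{M,[K]}$ vanishes at the trivial character. Let $\chi$ be a character of order two, and $v_0$ a vertex with $\chi([D_{v_0}])\neq 1$. Let $\sum m_vE_v\in L$ be the primitive positive multiple of $-D_{v_0}$. Then the value of the Fourier transform at $\chi$ is
$$\lim_{t\to 1}\ \prod_v\big(t^{m_v}\chi([D_v])-1\big)^{{\rm val}(v)-2},$$
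where ${\rm val}(v)$ is the valency of $v$.

(b) (\cite{BL,Lescop}) Let $M$ be obtained by $(-2)$-surgery on a knot in an integral homology sphere $\Sigma$. If $\Delta$ is the symmetric Alexander polynomial of the knot, with $\Delta(1)=1$, then $\lambda(M)=2\lambda(\Sigma)-\Delta''(1)/2$.

(c) (\cite{Khan}, based on \cite{Zemke}) One has $d(M,[k])=\max_{k'\in[k]}\,((k')^2+s)/4$. We use this only to compute the $d$-invariants.

(d) For a hypersurface singularity as in \ref{2.1}, the Milnor number is $\mu=12p_g+K^2+s$ \cite{Laufer}. For a Brieskorn hypersurface with integral homology sphere link, $-\lambda=p_g+(K^2+s)/8$ \cite{FS,NW}.

\section{Some topological computations}

\subsection{The local models.}\label{local}
Let $q=2g+1\geq 3$, $n\geq 0$ and $r=2qn+1$. Consider the germ
$$B(q,n)=\{\xi^2=\eta^q+\tau^{r}\}\subset(\C^3,0),$$
together with the curve $\{\tau=0\}$ on it. This curve is a cusp of type $(2,q)$, with delta invariant $g$. The surface is smooth if $n=0$. In general its link is the Brieskorn sphere $\Sigma(2,q,r)$. We collect its invariants.

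The geometric genus is the number of pairs of positive integers $(i,j)$ with $i/q+j/r<1/2$. For each $i=1,\ldots,g$ there are $n(q-2i)$ values of $j$. Since $\mu=2nq(q-1)$, \ref{facts}(d) gives
\begin{equation*}
p_g=ng^2,\qquad K^2+s=-4ng(g-1),\qquad \lambda=-ng(g+1)/2.\tag{1}
\end{equation*}

For $n=0$ we take the minimal embedded resolution of the plane cusp. For $n>0$ we take the star-shaped resolution. Its central curve has self-intersection $-1$, and its Seifert invariants are $(2,1)$, $(q,g)$ and $(r,n)$. Thus its graph is obtained from that of the plane cusp by inserting, just before the arrow, a chain of $n$ vertices with self-intersections $-2q-1,-2,\ldots,-2$.

The sublattice spanned by the graph of the plane cusp is diagonal and unimodular. Its orthogonal complement is the lattice of the chain $-1,-2,\ldots,-2$, which is again diagonal and unimodular. Hence the lattice of $B(q,n)$ is an orthogonal sum of copies of $\langle -1\rangle$.

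The function $\tau$ has multiplicity $2q$ at the node, and multiplicities $q$ and $2$ at the ends of the two legs without arrow. So, if $m_v$ are its multiplicities and the arrow is counted in the valencies, then
\begin{equation*}
\prod_v(t^{m_v}-1)^{{\rm val}(v)-2}=\frac{\Delta_q(t)}{t-1},
\qquad\mbox{where}\quad \Delta_q(t)=\frac{t^q+1}{t+1}.\tag{2}
\end{equation*}
By A'Campo's formula, $\Delta_q$ is the Alexander polynomial of the knot $\{\tau=0\}$. Its symmetrization $t^{-g}\Delta_q(t)$ has second derivative $g(g+1)$ at $t=1$.

\subsection{Definition.}\label{type}
A normal surface singularity $(X,0)$ has {\em type} $(q_1,n_1),\ldots,(q_\nu,n_\nu)$ if there is a proper modification $\pi:Y\to X$, which is an isomorphism over $X\setminus\{0\}$, with the following properties.

(i) The reduced curve $C=\pi^{-1}(0)$ is irreducible and rational, and it is a Cartier divisor with $C^2=-2$.

(ii) There are points $p_1,\ldots,p_\nu\in C$ such that the germ of $(Y,C)$ at $p_i$ is isomorphic to $(B(q_i,n_i),\{\tau=0\})$. At the other points $C$ and $Y$ are smooth.

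We write $g_i=(q_i-1)/2$. The arithmetic genus of $C$ is $\delta=\sum g_i$.

\subsection{Proposition.}\label{top}
{\em Let $(X,0)$ have type $(q_1,n_1),\ldots,(q_\nu,n_\nu)$. Then $H=\Z_2$. If $h$ is its generator, then:

(a) $K^2+s=1-2\delta^2-4\sum_i n_ig_i(g_i-1)$;

(b) $d(M,[K])=(-1)^\delta/4$, and the other $d$-invariant is $-(-1)^\delta/4$;

(c) $\et_{M,[K]}=(1-h)\,q_1\cdots q_\nu/8$, and the torsion of the other $spin^c$-structure is $-\et_{M,[K]}$;

(d) $\lambda(M)=-\sum_i(2n_i+1)(q_i^2-1)/8$.}

\vspace{2mm}

When all $n_i$ vanish, (c) and (d) have the same form as the formulae for superisolated singularities in \cite[2.3]{LMN}.

\begin{proof}
Resolve the points $p_i$ as in \ref{local}. The graph of the resulting resolution is a tree of rational curves. It consists of the local graphs and of a vertex $E_0$, the strict transform of $C$, which replaces all the arrows.

Let $L_i$ be the local lattices, and let $Z=\sum m_vE_v$ be the pull-back of $C$. Then $m_0=1$, and on the $i$-th local graph the $m_v$ are the multiplicities of $\tau$. Moreover, $Z$ is orthogonal to every $L_i$, and $Z^2=-2$. Therefore
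\begin{equation*}
L=L_1\oplus\cdots\oplus L_\nu\oplus \Z\, Z\tag{3}
\end{equation*}
is an orthogonal decomposition. The $L_i$ are unimodular, hence $H=\Z_2$.

(a) The surface $Y$ is Gorenstein. Adjunction on $C$ gives $(K,Z)=K_Y\cdot C=2\delta$. So $K=\sum K_i-\delta Z$, where $K_i$ is the canonical class of the $i$-th local graph. Now use (1).

(b) By (3), the characteristic elements are the sums $\sum k_i+cZ$, where $k_i$ is characteristic in $L_i$ and $c\in\Z$. The class modulo $2L$ is given by the parity of $c$. Since $L_i$ is a sum of copies of $\langle-1\rangle$, the maximum of $k_i^2+{\rm rank}\,L_i$ is zero. By \ref{facts}(c), the $d$-invariant is the maximum of $(1-2c^2)/4$ over the given parity. This is $1/4$ for even $c$ and $-1/4$ for odd $c$. For $K$ we have $c=-\delta$.

(c) We have $Z=-2D_0$, and the non-trivial character of $H$ is $\chi([D_v])=(-1)^{m_v}$. By \ref{facts}(a) and (2), the value at $\chi$ of the Fourier transform of $\et_{M,[K]}$ is
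$$\lim_{t\to-1}\ (t-1)^{\nu-2}\prod_i\frac{\Delta_{q_i}(t)}{t-1}=\frac{q_1\cdots q_\nu}{4}.$$
Fourier inversion gives the formula. Changing the $spin^c$-structure multiplies the torsion by $h$.

(d) A neighbourhood of $C$ in $Y$ is the union of the cones over the spheres $\Sigma_i=\Sigma(2,q_i,2q_in_i+1)$ and of a disc bundle over a sphere with $\nu$ holes. It is obtained from these cones by attaching $\nu-1$ one-handles, which join them, and one two-handle along the connected sum of the knots $\{\tau=0\}\subset\Sigma_i$. The framing is $Z^2=-2$. So $M$ is the $(-2)$-surgery on this knot in $\#_i\Sigma_i$. By \ref{facts}(b) and \ref{local},
$$\lambda(M)=-\sum_i n_ig_i(g_i+1)-\sum_i g_i(g_i+1)/2.$$
Finally, $g_i(g_i+1)/2=(q_i^2-1)/8$.
\end{proof}

\subsection{Corollary.}\label{E}
{\em In the situation of \ref{top},}
$$\cale(M)=\frac{q_1\cdots q_\nu+2\delta^2-1}{8}+\sum_i\frac{q_i^2-1}{16}+\sum_in_ig_i^2.$$

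\section{Two families of hypersurfaces}

\subsection{Deformations of cones.}\label{cones}
Give the variables $x_1,\ldots,x_N$ positive integral weights $w_1,\ldots,w_N$. Let
$$A=\C[x_1,\ldots,x_N]/(F_1,\ldots,F_{N-2})$$
be a two-dimensional domain, where $F_j$ is weighted homogeneous of degree $d_j$. Set $C={\rm Proj}\,A$ and $a=\sum d_j-\sum w_i$. We assume that at each point of $C$ the weights of the non-vanishing coordinates have greatest common divisor one. Then $\calo_C(1)$ is a line bundle of degree $\prod d_j/\prod w_i$, and $\omega_C=\calo_C(a)$.

Let $(X,0)$ be defined by the equations $F_j+G_j=0$, where $G_j$ is a polynomial whose monomials have degree greater than $d_j$. Let $\pi:Y\to X$ be the weighted blow-up. Near any point of $C$ we can choose a Laurent monomial of degree one in the non-vanishing coordinates. A chart of $Y$ is obtained by setting this monomial equal to $1$ in
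\begin{equation*}
F_j(x)+\tau^{-d_j}G_j(\tau^{w_1}x_1,\ldots,\tau^{w_N}x_N)=0\qquad (1\leq j\leq N-2).\tag{4}
\end{equation*}
The exceptional divisor $\{\tau=0\}$ is $C$. It is a Cartier divisor with $\calo_Y(-C)|_C=\calo_C(1)$. In particular, $Y$ is smooth at the smooth points of $C$.

The next lemma is a standard computation for filtered blow-ups, cf. \cite{TW}.

\subsection{Lemma.}\label{pg}
{\em Assume that at each singular point $p$ of $C$ the germ $(Y,p)$ is smooth or has an isolated singularity. Then $(X,0)$ is an isolated complete intersection singularity, and}
$$p_g(X,0)=\sum_{k=0}^{a}\dim A_k+\sum_p p_g(Y,p).$$

\begin{proof}
By the assumption and the properness of $\pi$, the surface $X\setminus\{0\}\cong Y\setminus C$ is smooth near the origin. Both $X$ and $Y$ are local complete intersections with isolated singularities, so they are normal. Take a small Stein representative of $X$. The Leray spectral sequence gives $p_g(X,0)=h^1(\calo_Y)+\sum_p p_g(Y,p)$.

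For $k\geq 0$ consider the exact sequence
$$0\to\calo_Y(-(k+1)C)\to\calo_Y(-kC)\to\calo_C(k)\to 0.$$
As $A$ is Cohen-Macaulay, $H^0(\calo_C(k))=A_k$. A weighted homogeneous polynomial of degree $k$ is a section of $\calo_Y(-kC)$. Hence the sequence remains exact on global sections. Also $H^1(\calo_Y(-kC))=0$ for $k\gg0$, since $-C$ is $\pi$-ample. It follows that
$$h^1(\calo_Y)=\sum_{k\geq0}h^1(\calo_C(k))=\sum_{k\geq 0}\dim A_{a-k}.\qedhere$$
\end{proof}

\subsection{Proposition.}\label{double}
{\em Let $m_1,m_2\geq 3$ be odd, $2b=m_1+m_2$, and $n_1,n_2\geq0$. Set $r_i=2m_in_i+1$. Then
$$u^2=x^{m_1}z^{m_2}+z^{2b+r_1}+x^{2b+r_2}$$
defines an isolated singularity of type $(m_1,n_1),(m_2,n_2)$, and $p_g=\cale(M)$.}

\vspace{2mm}

The equality is also a special case of \cite{Sig}.

\begin{proof}
Apply \ref{cones} to $A=\C[x,z,u]/(u^2-x^{m_1}z^{m_2})$ with weights $(1,1,b)$. The curve $C$ is rational, $\calo_C(1)$ has degree two, and the singular points of $C$ are $x=u=0$ and $z=u=0$. In the chart $z=1$, equation (4) reads
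$$u^2=x^{m_1}(1+\tau^{r_2}x^{m_2+r_2})+\tau^{r_1}.$$
At the origin this is $B(m_1,n_1)$. The other point is symmetric.

We have $a=b-2$, and $\dim A_k=k+1$ for $0\leq k\leq a$. By \ref{pg} and (1), $p_g=b(b-1)/2+\sum n_ig_i^2$. On the other hand, $\delta=b-1$, so \ref{E} gives
$$\cale(M)-\sum n_ig_i^2=\frac{(m_1+m_2)^2-4}{16}+\frac{(b-1)^2}{4}=\frac{b(b-1)}{2}.\qedhere$$
\end{proof}

\subsection{}\label{setup}
In the second family $C$ is a double cover of the cuspidal cubic. Let $m_1,m_2\geq3$ be odd, and assume that $2b=m_1+m_2\geq16$. Give $x,y,z,u$ the weights $2,3,1,b$, and identify
$$\C[x,y,z]/(y^2-x^3)=\C[t^2,t^3,z]\subset\C[t,z].$$
The binary form $(z-m_2t)^{m_1}(z+m_1t)^{m_2}$ has no term which is linear in $t$. Hence it equals $P(t^2,t^3,z)$ for some weighted homogeneous polynomial $P(x,y,z)$ of degree $2b$.

\subsection{Proposition.}\label{quad}
{\em For any $n_1,n_2\geq0$ there is a polynomial $\varphi(x,y,z)$, whose monomials have degree greater than $2b$, such that
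\begin{equation*}
(y^2-x^3-z^7)^2=P(x,y,z)+\varphi(x,y,z)\tag{5}
\end{equation*}
defines an isolated singularity of type $(3,0),(3,0),(m_1,n_1),(m_2,n_2)$. Its multiplicity is four, and}
$$p_g=\cale(M)-(m_1m_2-1).$$

\begin{proof}
The right hand side of (5) has order at least six, so the multiplicity is four. We embed the germ in $\C^4$ by the equations
$$y^2-x^3=z^7+u,\qquad u^2=P+\varphi.$$
(Teissier \cite{Teissier} degenerates plane branches to monomial curves by such an embedding. For surfaces, see \cite[4.4]{LMN}.) Since $b\geq 8$, these equations have the form considered in \ref{cones}, with
$$A=\C[x,y,z,u]/(y^2-x^3,\,u^2-P).$$

(I). {\em The curve $C$.} The ring $A$ is a domain, because $P(t^2,t^3,z)$ is not a square in $\C(t,z)$. At each point of $C$ either $z\neq0$ or $xy\neq0$. So the condition on the weights holds, and $\calo_C(1)$ has degree $6\cdot 2b/(2\cdot3\cdot b)=2$.

The curve $C$ is a double cover of the cuspidal cubic. It is unramified except over the points $t_1=1/m_2$ and $t_2=-1/m_1$ of the chart $z=1$. Its normalization is a double cover of ${\mathbb P}^1$ with two branch points, hence it is rational. There are four singular points on $C$: the two points over the cusp $t=0$, and the points over $t_1$ and $t_2$.

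Write $\varphi=\sum_{k\geq1}\varphi_k$, where $\varphi_k$ has degree $2b+k$. In the chart $z=1$ the surface $Y$ is given by
\begin{equation*}
y^2-x^3=\tau+\tau^{b-6}u,\qquad u^2=P(x,y,1)+\sum_k\tau^k\varphi_k(x,y,1).\tag{6}
\end{equation*}

(II). {\em The points over $t=0$.} Here $u=\pm1$, so the second equation of (6) determines $u$ as a function of $x,y,\tau$. The first one becomes $y^2-x^3=\tau\cdot({\rm unit})$. Thus both germs are $B(3,0)$, for any $\varphi$.

(III). {\em The points over $t_1$ and $t_2$.} Near $t_i$ we use $t=\sqrt{x}$ as a coordinate. The first equation of (6) determines $y$ as a function of $t,u,\tau$, which is equal to $t^3$ for $\tau=0$. The second equation becomes $F(t,u,\tau)=0$, with $F(t,u,0)=u^2-P(t^2,t^3,1)$.

By the Morse lemma with parameters, $F=\xi^2-G(t,\tau)$, where $\xi$ is a new coordinate replacing $u$, and $-G$ is the critical value of $u\mapsto F$. We have $G(t,0)=\epsilon_i(t)(t-t_i)^{m_i}$ with $\epsilon_i(t_i)\neq0$. By the Weierstrass preparation theorem, followed by a translation $\eta=t-t_i+O(\tau)$,
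$$G=({\rm unit})\cdot\Big(\eta^{m_i}+\sum_{j=0}^{m_i-2}c_{ij}(\tau)\eta^j\Big),\qquad c_{ij}(0)=0.$$

Suppose that we add to $\varphi_k$ a polynomial $\psi$ of degree $2b+k$. Modulo $\tau^{k+1}$, this adds $\tau^k\psi(t^2,t^3,1)$ to $G$. Hence, modulo $\tau^{k+1}$, it adds to $c_{ij}$ the product of $\tau^k$ with the $j$-th Taylor coefficient of $\psi(t^2,t^3,1)/\epsilon_i(t)$ at $t_i$.

These Taylor coefficients, for $i=1,2$ and $0\leq j\leq m_i-2$, can be prescribed arbitrarily. Indeed, $\psi(t^2,t^3,1)$ can be any polynomial $t^2Q(t)$ with $\deg Q\leq 2b-2$. Such polynomials map onto
$$\C[t]/\big((t-t_1)^{m_1-1}(t-t_2)^{m_2-1}\big),$$
because this ring has dimension $2b-2$ and $t$ is invertible in it.

Set $r_i=2m_in_i+1$ and $r=\max\{r_1,r_2\}$. Choosing $\varphi_1,\ldots,\varphi_r$ one after the other, we can arrange that
$$c_{i0}\equiv\tau^{r_i},\qquad c_{ij}\equiv0\ \ (j>0)\qquad \pmod{\tau^{r+1}}$$
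for $i=1,2$. The local equation of $Y$ is then
$$\xi^2=({\rm unit})\cdot\big(\eta^{m_i}+\tau^{r_i}\cdot({\rm unit})\big).$$
After multiplying $\xi$ and $\tau$ by units, this is $B(m_i,n_i)$, with $C=\{\tau=0\}$. This proves the statement about the type, and by \ref{pg} the singularity is isolated.

(IV). {\em The geometric genus.} We have $a=b$. The degree $k$ part of $\C[t^2,t^3,z]$ has dimension $1$ for $k=0$, and dimension $k$ for $k\geq1$. In degrees at most $b$, the ring $A$ has one more basis element, namely $u$. Set $S=\sum_{i=1,2}n_i(m_i-1)^2/4$. By \ref{pg} and (1),
$$p_g=2+\frac{b(b+1)}{2}+S.$$
Since $\delta=b+1$ and $m_1^2+m_2^2=4b^2-2m_1m_2$, Corollary \ref{E} gives
\begin{align*}
\cale(M)&=\frac{9m_1m_2+2(b+1)^2-1}{8}+1+\frac{4b^2-2m_1m_2-2}{16}+S\\
&=m_1m_2+1+\frac{b(b+1)}{2}+S.\qedhere
\end{align*}
\end{proof}

\section{The main theorem}

\subsection{Theorem.}\label{main}
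{\em For every odd $m\geq11$ there are isolated hypersurface singularities $(X,0)$ and $(X',0)$ in $(\C^3,0)$, with links $M$ and $M'$, such that
$$H_1(M,\Z)\cong H_1(M',\Z)\cong\Z_2,\qquad \cald(M)\cong\cald(M'),$$
and
$$p_g(X',0)-p_g(X,0)=5m-1.$$
In particular, for hypersurface singularities with rational homology sphere links, no function of the Seiberg-Witten data computes $p_g$, even up to a bounded error.}

\begin{proof}
Set
$$n=14m^2+m-3,\qquad n'=28m^2+3m-7.$$
By \ref{quad} there is a hypersurface $X$ of type $(3,0),(3,0),(5,n),(m,0)$. By \ref{double} there is a hypersurface $X'$ of type $(3,n'),(15m,0)$. The arithmetic genera of the two curves are
$$\delta=(m+7)/2,\qquad \delta'=(15m+1)/2.$$
We compare the links using \ref{top}. Both have $H=\Z_2$, and this group carries only one linking form. We identify the $spin^c$-structures so that the canonical ones correspond.

$\bullet$ The torsions agree, since $3\cdot3\cdot5\cdot m=3\cdot15m$.

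$\bullet$ The $d$-invariants agree, since $\delta'-\delta=7m-3$ is even.

$\bullet$ The values of $K^2+s$ are $1-2\delta^2-8n$ and $1-2(\delta')^2$. They agree, since
$$(\delta')^2-\delta^2=(7m-3)(8m+4)=4n.$$

$\bullet$ The values of $-\lambda$ are
$$2+3(2n+1)+\frac{m^2-1}{8}\qquad\mbox{and}\qquad (2n'+1)+\frac{225m^2-1}{8}.$$
They agree, since $n'=3n+2-14m^2$.

Thus $\cald(M)\cong\cald(M')$, and in particular $\cale(M)=\cale(M')$. By \ref{double}, $p_g(X',0)$ equals this number. By \ref{quad}, $p_g(X,0)$ is smaller by $5m-1$.
\end{proof}

\subsection{Example.}
Take $m=11$. Then $n=1702$ and $n'=3414$. The germ $X$ is given by (5) with $(m_1,m_2)=(5,11)$, and
$$X'=\{u^2=x^3z^{165}+x^{169}+z^{20653}\}.$$
Both links have
$$K^2+s=-13777,\quad \lambda=-10232,\quad \et_{[K]}(1)=\frac{495}{8},\quad d([K])=-\frac14,$$
and hence $\cale=6900$. The geometric genera are $p_g(X',0)=6900$ and $p_g(X,0)=6846$. By \ref{facts}(d), the Milnor numbers are $69023$ and $68375$. The first of these can also be obtained from Kouchnirenko's formula.

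\subsection{Theorem.}\label{many}
{\em For every $N$ there are $N$ isolated hypersurface singularities of multiplicity four with the following properties. Their links have first homology $\Z_2$, and they share $\ssw_{M,[K]}$, $K^2+s$ and the $d$-invariants. Their geometric genera are pairwise different.}

\begin{proof}
Write $c(g)=g(g-1)/2$. Take $g_1=6$. Once $g_1,\ldots,g_j$ are chosen, take $g_{j+1}>g_j$ with $g_{j+1}\equiv2$ modulo $4c(g_1)\cdots c(g_j)$. Then all the $g_j$ are even, and the numbers $c(g_j)$ are pairwise coprime.

By \ref{quad}, for any $n_j,n_j'\geq0$ there is a hypersurface $X_j$ of multiplicity four and of type
$$(3,0),\ (3,0),\ (3,n'_j),\ (2g_j+1,n_j).$$
Let $M_j$ be its link. Here $\delta_j=g_j+3$ is odd, so the $d$-invariants do not depend on $j$. By \ref{top}(a),
$$K^2+s=-1-8\Big(\frac{\delta_j^2-1}{4}+c(g_j)\,n_j\Big).$$
By the Chinese remainder theorem we can choose $n_1,\ldots,n_N\geq0$ so that this number does not depend on $j$.

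By \ref{quad}, $\cale(M_j)$ is an integer. Raising $n'_j$ by one raises $\cale(M_j)$ by one (cf. \ref{E}), and does not change $K^2+s$. So we can choose the $n_j'$ in such a way that all the $\cale(M_j)$ have the same value $\cale$. Then the canonical Seiberg-Witten invariants agree, while the numbers $p_g(X_j,0)=\cale-6g_j-2$ are pairwise different.
\end{proof}

\subsection{Remarks.} \

(a) By \ref{facts}(d), the two theorems hold also with the Milnor number in place of $p_g$, the differences being multiplied by twelve.

(b) The numbers $5m-1$ in \ref{main} have greatest common divisor two. Hence $\cald(M)$ does not determine the residue of $p_g$ modulo any integer greater than two.

(c) For the superisolated counterexamples of \cite[4.1]{LMN} one has $|H|\geq5$ and $p_g>\cale(M)$. In \ref{quad} one has $|H|=2$ and $p_g<\cale(M)$.

(d) In \ref{main}, the minimal good resolution graph of $X$ has a vertex of valency four, and that of $X'$ has none. By \cite{Neu}, the links $M$ and $M'$ are not homeomorphic. So a topological formula for the geometric genus of a hypersurface is not excluded, but it must use more than $\cald(M)$.

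\section{The case of positive characteristic}

\subsection{}
In this section the ground field is algebraically closed of characteristic $p>0$. The discussion \ref{cones} and Lemma \ref{pg} hold with the same proofs, if one replaces the Stein representative by the spectrum of the local ring.

Over $\C$, Laufer's hypersurfaces $x^2+y^7+z^{14}$ and $x^3+y^4+z^{12}$ have the same resolution graph and different geometric genera (cf. \cite[\S 4]{SWI}). Their exceptional curves are smooth of genus three. In characteristic two these curves can be degenerated to rational curves with the same cusp. An analogous pair exists for every $p$.

\subsection{Theorem.}\label{charp}
{\em Set $q=p^2+p+1$. The isolated hypersurface singularities
$$X=\{x^{p^2}-y^{p+1}-y^pz^{p^2}=z^{p^2(p+1)+1}\},\qquad X'=\{x^{q}-y^p=z^{pq+1}\}$$
have the same minimal good resolution graph. It is a tree of rational curves with unimodular intersection form. Their geometric genera satisfy}
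$$p_g(X',0)-p_g(X,0)=p^2(p^2-1)/12.$$

\begin{proof}
Apply \ref{cones} with weights $(\alpha,\beta,1)$, where $(\alpha,\beta)=(p+1,p^2)$ for $X$ and $(\alpha,\beta)=(p,q)$ for $X'$. In both cases the left hand side $F$ has degree $\alpha\beta$, so $C^2=-1$. The curve $C$ has a single point on $z=0$, and it is smooth there. In the chart $z=1$ the surface $Y$ is $\{F(x,y,1)=\tau\}$, hence $Y$ is smooth.

For $X'$ the curve $C$ is rational, and its only singular point is a cusp of type $(p,q)$.

For $X$ the affine part of $C$ is parametrized bijectively by $x=t^p+t^{p+1}$, $y=t^{p^2}$. Since $\partial F/\partial y=-y^p$, its only singular point is the origin. There the local coordinates $x$ and $y-x^p+x^{p+1}$ have orders $p$ and $q$ in $t$. So this point is also a cusp of type $(p,q)$. The embedded resolution of such a cusp is determined by the Euclidean algorithm for $p$ and $q$. This proves the statement about the graphs.

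Both semigroups $\Gamma=\langle\alpha,\beta\rangle$ have $\delta=p(p^2-1)/2$ gaps, and $a=2\delta-2$. Moreover, $\dim A_k=\#\{\gamma\in\Gamma:\gamma\leq k\}$. By \ref{pg} and the symmetry of $\Gamma$,
$$p_g=\sum_{\gamma\in\Gamma,\ \gamma\leq2\delta-2}(2\delta-1-\gamma)$$
is the sum of the gaps of $\Gamma$. By \cite{BS} this sum is $\delta(4\delta+\alpha+\beta-3)/6$. The number $\alpha+\beta$ is larger by $p$ for $X'$ than for $X$. Hence the difference of the genera is $\delta p/6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} Boyer, S. and Lines, D.: Surgery formulae for Casson's invariant and extensions to homology lens spaces, {\em J. Reine Angew. Math.}, {\bf 405} (1990), 181-220.

\bibitem{BS} Brown, T.C. and Shiue, P.J.-S.: A remark related to the Frobenius problem, {\em Fibonacci Quart.}, {\bf 31} (1993), 32-36.

\bibitem{FS} Fintushel, R. and Stern, R.J.: Instanton homology of Seifert fibred homology three spheres, {\em Proc. London Math. Soc.}, {\bf 61} (1990), 109-137.

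\bibitem{Khan} Khan, I.: The Heegaard Floer $d$-invariant for more rational homology spheres, arXiv:2605.05332.

\bibitem{Laufer} Laufer, H.B.: On $\mu$ for surface singularities, {\em Proc. Sympos. Pure Math.}, {\bf 30} (1977), 45-49.

\bibitem{Lescop} Lescop, C.: {\em Global Surgery Formula for the Casson-Walker Invariant}, Annals of Math. Studies {\bf 140}, Princeton University Press, 1996.

\bibitem{LMN} Luengo-Velasco, I., Melle-Hern\'andez, A. and N\'emethi, A.: Links and analytic invariants of superisolated singularities, {\em J. Algebraic Geom.}, {\bf 14} (2005), 543-565.

\bibitem{Line} N\'emethi, A.: Line bundles associated with normal surface singularities, arXiv preprint, October 2003.

\bibitem{SWI} N\'emethi, A. and Nicolaescu, L.I.: Seiberg-Witten invariants and surface singularities, {\em Geom. Topol.}, {\bf 6} (2002), 269-328.

\bibitem{NO} N\'emethi, A. and Okuma, T.: The Seiberg-Witten invariant conjecture for splice-quotients, {\em J. London Math. Soc.}, {\bf 78} (2008), 143-154.

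\bibitem{NS} N\'emethi, A. and Sigurdsson, B.: The geometric genus of hypersurface singularities, {\em J. Eur. Math. Soc.}, {\bf 18} (2016), 825-851.

\bibitem{Neu} Neumann, W.: A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves, {\em Trans. Amer. Math. Soc.}, {\bf 268} (1981), 299-344.

\bibitem{NW} Neumann, W. and Wahl, J.: Casson invariant of links of singularities, {\em Comment. Math. Helv.}, {\bf 65} (1990), 58-78.

\bibitem{Nic} Nicolaescu, L.I.: Seiberg-Witten invariants of rational homology 3-spheres, {\em Commun. Contemp. Math.}, {\bf 6} (2004), 833-866.

\bibitem{Rus} Rustamov, R.: Surgery formula for the renormalized Euler characteristic of Heegaard Floer homology, arXiv:math/0409294.

\bibitem{Sig} Sigurdsson, B.: The geometric genus and Seiberg-Witten invariant of Newton nondegenerate surface singularities, arXiv:1601.02572.

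\bibitem{Teissier} Teissier, B.: Appendix to O. Zariski, {\em Le probl\`eme des modules pour les branches planes}, Hermann, Paris, 1986.

\bibitem{TW} Tomari, M. and Watanabe, K.-i.: Filtered rings, filtered blowing-ups and normal two-dimensional singularities with ``star-shaped'' resolution, {\em Publ. Res. Inst. Math. Sci.}, {\bf 25} (1989), 681-740.

\bibitem{Zemke} Zemke, I.: The equivalence of lattice and Heegaard Floer homology, arXiv:2111.14962.

\end{thebibliography}
\end{document}
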